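# Affine geometric spaces form a tangent category: a short proof by Jacobi fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blute, Cruttwell and Lucyshyn-Wright proved that, in any tangent category, the objects with a connection form a tangent category, as do those whose connection is flat, torsion-free, or both. We give a short proof directly from the axioms. Its main step is one lemma: a Jacobi field is compatible with every map that can be built from the connection. No connection axiom is checked individually, and no differential bundles, tangent morphisms or 2-categories are used.

## 1. The theorem

Composition is diagrammatic, so $fg$ means first $f$, then $g$. We omit subscripts on natural transformations when the context determines them.

### Tangent categories

A *tangent category* [R, CC1], in the form of [CC2, Def. 2.1], is a category $\mathbb C$ with an endofunctor $T$ and natural transformations

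$$p:T\to 1,\qquad 0:1\to T,\qquad +:T_2\to T,\qquad \ell:T\to T^2,\qquad c:T^2\to T^2.$$

The axioms are of two kinds.

*Limit axioms.* Each $p_M$ has finite fibre powers $(\pi_i:T_nM\to TM)_{i=1}^n$. With $\mu=\langle\pi_1\ell,\pi_20_T\rangle T(+)$, the commutative square $\mu\,T(p)=(\pi_1p)\,0$ is a pullback, which we call the *vertical lift square*. Every $T^k$ preserves these limits.

*Equational axioms.* These are identities between maps built from $p,0,+,\ell,c$ and the projections by composing, applying $T$, and pairing. Write $f+g=\langle f,g\rangle{+}$ when $fp=gp$. The only such axioms we compute with are

$$cc=1,\qquad c\,p_T=T(p),\qquad T(0)\,c=0_T,\qquad T(f+g)\,c=T(f)c+T(g)c, \tag{1}$$

$$\ell_T\,T(c)\,c_T=c\,T(\ell),\qquad c_T\,T(c)\,c_T=T(c)\,c_T\,T(c). \tag{2}$$

We assume no negatives, products or further limits.

### Connections

A *pair* $X=(M,K)$ is an object $M$ with an arbitrary map $K:T^2M\to TM$. A *morphism* $g:(N,J)\to(M,K)$ is a map $g:N\to M$ such that $J\,T(g)=T^2(g)\,K$.

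Call $(M,K)$ *effective* if the maps $T(p),\,p_T,\,K$ exhibit $T^2M$ as a third fibre power of $p_M$. Following [BCL, §§3–4], a *geometric space* is an effective pair satisfying

$$\ell K=1,\qquad Kp=p_T\,p,\qquad K\ell=\ell_T\,T(K),\qquad K\ell=T(\ell)\,c_T\,T(K). \tag{3}$$

The map $K$ is then a *connection* on $M$. Equations (3) are the definition of a vertical connection written out [CC3, Lemma 3.3]. The formulation using effectiveness is due to [LW].

A geometric space is *torsion-free* if $cK=K$, and *flat* if $c_T\,T(K)K=T(K)K$. It is *affine* if it is both. These conditions define full subcategories $\mathsf{Geom}$, $\mathsf{Geom}_{\rm tf}$, $\mathsf{Geom}_{\rm flat}$ and $\mathsf{Aff}$ of the category of pairs.

For any pair, put

$$T_*(M,K)=(TM,K'),\qquad K'=T(c_M)\,c_{TM}\,T(K)\,c_M,$$

and for a morphism $g$ put $T_*(g)=T(g)$.

**Theorem 1** ([BCL, Theorems 5.1 and 5.16]). *Each of $\mathsf{Geom}$, $\mathsf{Geom}_{\rm tf}$, $\mathsf{Geom}_{\rm flat}$ and $\mathsf{Aff}$ is a tangent category, with tangent functor $T_*$ and with the structure maps $p,0,+,\ell,c$ of $\mathbb C$.*

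## 2. Previous work and what is new

The proof in [BCL] first transports connections along strong morphisms of tangent categories, using the theory of differential bundles. It treats torsion and curvature by separate calculations and assembles the results into 2-functors. These are applied to $T$ and $T_n$, which are strong morphisms by results of [CC2], and to the structure maps, which are shown to be tangent transformations.

Cockett, Cruttwell and Lemay follow the same route for vector fields [CCL, §2.2]. More recently, Lanfranchi has constructed affine connections for tangentads in a 2-category, using inserters, equifiers and a 2-pullback [La, Cor. 5.58]. His treatment covers a more general setting and rests on the formal theory of tangentads. I know of no earlier proof of Theorem 1 that works directly from the axioms.

The contribution here is such a proof. It is shorter because it ignores what the connection equations say and uses only the way they are built.

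Define *terms* $t:a\to b$, for $a,b\in\mathbb N$, as the formal expressions obtained from identities and the symbols

$$K:2\to1,\qquad p_{T^k}:k+1\to k,\qquad \ell_{T^k}:k+1\to k+2,\qquad c_{T^k}:k+2\to k+2$$

by composing and applying $T$. Applying $T$ raises both indices by one. In a pair $X=(M,K)$, a term $t:a\to b$ has a value $t_X:T^aM\to T^bM$.

**Theorem 2.** *Fix any set of equations between parallel terms. Let $\mathbb A$ be the full subcategory of all pairs satisfying them, or of all effective pairs satisfying them. Then $\mathbb A$ is a tangent category, with tangent functor $T_*$ and with the structure maps of $\mathbb C$.*

Equations (3), torsion-freeness and flatness are equations between terms. So Theorem 2 contains all four cases of Theorem 1.

The idea behind the proof is classical. For manifolds, the lifted connection on $TM$ is the complete lift of Yano and Kobayashi, whose geodesics are the Jacobi fields [YK]; see also [V]. We use the corresponding description of all morphisms into $(TM,K')$. The operator $D$ below is the usual complete lift of a vector field, which appears for tangent categories in [CCL]. The induction on terms is the familiar one from universal algebra.

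## 3. Proof of Theorem 2

Throughout, $X=(M,K)$ and $Y=(N,J)$ are pairs.

A morphism $g:Y\to X$ satisfies $t_Y\,T^b(g)=T^a(g)\,t_X$ for every term $t:a\to b$. Indeed, this holds for $K$ by definition and for $p,\ell,c$ by naturality, and it is preserved by composing and applying $T$. Since $K'$ is a term, $T(g)$ is a morphism $T_*Y\to T_*X$. Thus $T_*$ is an endofunctor of the category of pairs.

### Step 1. Jacobi fields

For any map $f:N\to TM$, put

$$Df=T(f)\,c_M:TN\to T(TM).$$

The operator $D$ binds more tightly than composition. It can be iterated to give $D^af:T^aN\to T(T^aM)$. For example, $D^2f=T^2(f)\,T(c_M)\,c_{TM}$. Naturality of $c$ gives

$$D\big(u\,f\,T(v)\big)=T(u)\;Df\;T^2(v). \tag{4}$$

By the definition of $K'$, we have $T^2(f)\,K'=D^2f\;T(K)\,c_M$. Hence $f$ is a morphism $Y\to T_*X$ if and only if

$$J\;Df=D^2f\;T(K). \tag{5}$$

In that case we call $f$ a *Jacobi field* from $Y$ to $X$.

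**Lemma.** *If $f$ is a Jacobi field from $Y$ to $X$, then for every term $t:a\to b$,*

$$t_Y\;D^bf=D^af\;T(t_X).$$

*Proof.* The equation is trivial for identities. If it holds for two composable terms, it holds for their composite. If it holds for $t$, then applying $D$ and using (4) gives it for $T(t)$. For $t=K$ it is (5).

For the remaining generators, naturality and (1)–(2) show that *every* map $f:N\to TM$ satisfies

$$
\begin{aligned}
p_N\,f&=T(f)\,p_{TM}&&=Df\;T(p_M),\\
\ell_N\;D^2f&=T(f)\,\ell_{TM}\,T(c_M)\,c_{TM}&&=Df\;T(\ell_M),\\
c_N\;D^2f&=T^2(f)\,c_{TM}\,T(c_M)\,c_{TM}&&=D^2f\;T(c_M).
\end{aligned}
$$

Replacing $f$ by $D^kf$ gives the cases $p_{T^k}$, $\ell_{T^k}$ and $c_{T^k}$. ∎

### Step 2. The objects $T_nM$ lift to $\mathbb A$

Let $X\in\mathbb A$ and $n\ge1$. If $(f_i:N\to TM)_{i=1}^n$ is a fibre power of $p_M$, then $(Df_i)$ is a fibre power of $p_{TM}$. This is because $(T(f_i))$ is a fibre power of $T(p_M)$, and $c_M$ is an isomorphism with $c_M\,p_{TM}=T(p_M)$. Starting from the projections of $T_nM$, we therefore obtain isomorphisms

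$$\varphi_a=\langle D^a\pi_1,\dots,D^a\pi_n\rangle:T^a(T_nM)\longrightarrow T_n(T^aM)\qquad(a\ge0).$$

Define

$$X_n=\big(T_nM,\ \varphi_2\,T_n(K)\,\varphi_1^{-1}\big).$$

Read one component at a time, this definition says exactly that each $\pi_i$ satisfies (5). So it is the unique pair structure on $T_nM$ making every $\pi_i$ a morphism to $T_*X$. In particular $X_1=T_*X$.

Applying the Lemma to $\pi_1,\dots,\pi_n$ gives

$$t_{X_n}=\varphi_a\;T_n(t_X)\;\varphi_b^{-1}\qquad\text{for every term }t:a\to b. \tag{6}$$

Hence **$X_n$ satisfies every equation between terms that $X$ satisfies.**

Suppose also that $X$ is effective, and let $\Delta$ be the limit diagram expressing this. Its arrows $T(p),p_T,K,p$ are terms. By (6), the corresponding diagram for $X_n$ is therefore isomorphic to $T_n\Delta$.

Since $\Delta$ is a fibre power of $p_M$, the diagram $T\Delta$ is also a limit diagram. Moreover $T_n\Delta$ is, vertex by vertex, the fibre product of $n$ copies of $T\Delta$ over $\Delta$. Limits commute with limits, so $T_n\Delta$ is a limit diagram and $X_n$ is effective.

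Thus $X_n\in\mathbb A$. Taking $n=1$ shows that $T_*$ restricts to $\mathbb A$.

### Step 3. The structure maps are morphisms

**Zero.** By (1), $D^a0_M=0_{T^aM}$. So for $f=0_M$ and $Y=X$, equation (5) is naturality of $0$. Hence $0_M:X\to T_*X$ is a morphism.

**Sum.** By (1), $D(f+g)=Df+Dg$. Together with naturality of $+$, this shows that both sides of (5) are additive in $f$. Hence $+_M=\pi_1+\pi_2$ is a morphism $X_2\to T_*X$.

For the other three maps, let $f:Y\to T_*X$ be any morphism. We show that $fp$, $Df$ and $f\ell$ are morphisms. Taking $f$ to be the identity of $T_*X$ then gives $p_M$, $c_M$ and $\ell_M$.

**Projection.** By (1), $Df\;p=T(fp)$, and so $D^2f\;p=T^2(fp)$. Following (5) by $p_{TM}$ and using naturality gives $J\,T(fp)=T^2(fp)\,K$. Thus $fp:Y\to X$ is a morphism.

**Flip.** The Lemma, applied to the term $K':3\to2$, gives $J'\;D^2f=D^3f\;T(K')$. This is (5) for $Df$. Thus $Df:T_*Y\to T_*^2X$ is a morphism.

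**Lift.** By (2), $T(\ell)\,c_T=c\,\ell_T\,T(c)$. Hence $D(f\ell_M)=Df\;\ell_{TM}\,T(c_M)$. Using this formula a second time, together with (4), gives

$$D^2(f\ell_M)=D^2f\;\ell_{T^2M}\;T\big(c_{TM}\,T(c_M)\big).$$

Now $c_{TM}\,T(c_M)\,K'=T(K)\,c_M$. By naturality of $\ell$ and (5),

$$
\begin{aligned}
D^2(f\ell_M)\;T(K')&=D^2f\;\ell_{T^2M}\,T^2(K)\,T(c_M)\\
&=D^2f\;T(K)\,\ell_{TM}\,T(c_M)\\
&=J\;D(f\ell_M).
\end{aligned}
$$

This is (5) for $f\ell_M$. Thus $f\ell_M:Y\to T_*^2X$ is a morphism.

### Step 4. The axioms

Let $\lambda_j:(L,H)\to(M_j,K_j)$ be a cone in $\mathbb A$ whose underlying cone in $\mathbb C$ is a limit preserved by $T$. We claim it is a limit in $\mathbb A$.

Given another cone $g_j:(N,J)\to(M_j,K_j)$, let $g:N\to L$ be the unique map with $g\lambda_j=g_j$. Then

$$J\,T(g)\,T(\lambda_j)=T^2(g_j)\,K_j=T^2(g)\,H\,T(\lambda_j).$$

The maps $T(\lambda_j)$ are jointly monic, so $g$ is a morphism. This proves the claim.

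Apply the claim to the cone $(\pi_i:X_n\to T_*X)$ over $X$ and to its images under each $T_*^k$. It follows that the fibre powers of $p$ exist in $\mathbb A$ and are preserved by each $T_*^k$, with pairings computed as in $\mathbb C$. The zeroth fibre power is $X$ itself.

In particular $\mu$ is a morphism, so the vertical lift square lies in $\mathbb A$. By the claim again, it is a pullback preserved by each $T_*^k$.

Finally, naturality of the structure maps and the equational axioms are equalities between underlying maps, and these hold in $\mathbb C$. This proves Theorem 2, and hence Theorem 1. ∎

## 4. Comparison with the original proof

| Task | In [BCL] | Here |
|---|---|---|
| The lifted map is a vertical connection | Transport of differential bundles and three linear bundle isomorphisms | Equation (6) |
| It remains torsion-free or flat | Two further calculations | Equation (6) |
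| It remains effective | Transport of the cone and identification of its legs | Equation (6) and commutation of limits |
| These facts apply to $TM$ and $T_nM$ | $T$ and $T_n$ are strong morphisms, cited from [CC2] | Equation (6) covers every $n\ge1$ |
| The structure maps preserve connections | Tangent transformations and 2-functoriality | Step 3 |

Step 4 is the standard argument and is the same as in [BCL]. The route taken there also gives functoriality in $\mathbb C$, which is used later in that paper and is not part of Theorem 1. The proof above needs only the definitions in §1 and the fact that limits commute with limits.

## References

**[BCL]** R. F. Blute, G. S. H. Cruttwell and R. B. B. Lucyshyn-Wright, *Affine geometric spaces in tangent categories*, Theory Appl. Categ. 34 (2019), 405–437. arXiv:1807.09554.

**[CC1]** J. R. B. Cockett and G. S. H. Cruttwell, *Differential structure, tangent structure, and SDG*, Appl. Categ. Structures 22 (2014), 331–417.

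**[CC2]** J. R. B. Cockett and G. S. H. Cruttwell, *Differential bundles and fibrations for tangent categories*, Cah. Topol. Géom. Différ. Catég. 59 (2018), 10–92.

**[CC3]** J. R. B. Cockett and G. S. H. Cruttwell, *Connections in tangent categories*, Theory Appl. Categ. 32 (2017), 835–888.

**[CCL]** J. R. B. Cockett, G. S. H. Cruttwell and J.-S. P. Lemay, *Differential equations in a tangent category I: Complete vector fields, flows, and exponentials*, arXiv:1911.12120.

**[La]** M. Lanfranchi, *The formal theory of tangentads, Part II*, arXiv:2601.15534 (2026).

**[LW]** R. B. B. Lucyshyn-Wright, *On the geometric notion of connection and its expression in tangent categories*, arXiv:1705.10857.

**[R]** J. Rosický, *Abstract tangent functors*, Diagrammes 12 (1984), JR1–JR11.

**[V]** J. Vilms, *Connections on tangent bundles*, J. Differential Geom. 1 (1967), 235–243.

**[YK]** K. Yano and S. Kobayashi, *Prolongations of tensor fields and connections to tangent bundles I*, J. Math. Soc. Japan 18 (1966), 194–210.
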